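\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\cc}{\mathfrak c}

\title{Non-uniqueness of finite entropy solutions\\ for reversible reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mass action reaction-diffusion system of the reversible reaction
$\alpha\,\mathcal U+\beta\,\mathcal V\rightleftharpoons\gamma\,\mathcal W$ with $\alpha+\beta=\gamma$ and constant positive coefficients, in any dimension $N>2/(\gamma-1)$.

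Firstly, we show that for the irreversible reaction with unequal diffusion coefficients, adding both reactants can decrease the amount which survives.

Secondly, we deduce that the reversible system is ill-posed for data of finite entropy. If the product diffuses and decomposes slowly, there are initial data in $L^p$, for some $p>1$, with a continuum of global weak solutions. All of them are classical for $t>0$, satisfy the entropy equality and are strong limits of classical solutions. The result includes the quadratic system $\mathcal A_1+\mathcal A_2\rightleftharpoons\mathcal A_3+\mathcal A_4$ in three dimensions.
\end{abstract}

\section{Introduction}

This paper is concerned with the uniqueness of non-negative solutions to the system
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t u-d_1\Delta u=-\alpha(\ell\,u^\alpha v^\beta-k\,w^\gamma),\\
&\pa_t v-d_2\Delta v=-\beta(\ell\,u^\alpha v^\beta-k\,w^\gamma),\\
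&\pa_t w-d_3\Delta w=\gamma(\ell\,u^\alpha v^\beta-k\,w^\gamma),
\end{aligned}
\end{equation}
where $\alpha,\beta,\gamma\ge1$ and $d_1,d_2,d_3,k,\ell>0$ are constants. It is always posed in a smooth bounded domain $\Omega\subset\R^N$, with homogeneous Neumann boundary conditions and non-negative initial data $(u_0,v_0,w_0)$.

Regular solutions keep the two masses
\begin{equation}\label{mass}
\int_\Omega(\gamma u+\alpha w)\,dx,\qquad \int_\Omega(\gamma v+\beta w)\,dx
\end{equation}
constant. The entropy and its dissipation,
\begin{align*}
E&=\int_\Omega\Bigl(u(\ln u-1)+v(\ln v-1)+w\bigl(\ln w-1+\tfrac1\gamma\ln\tfrac k\ell\bigr)\Bigr)dx,\\
D&=\int_\Omega\Bigl(d_1\frac{|\nabla u|^2}{u}+d_2\frac{|\nabla v|^2}{v}+d_3\frac{|\nabla w|^2}{w}
+(\ell u^\alpha v^\beta-kw^\gamma)\ln\frac{\ell u^\alpha v^\beta}{kw^\gamma}\Bigr)dx,
\end{align*}
are related by
\begin{equation}\label{entropy}
E(t)+\int_s^tD(\tau)\,d\tau=E(s),\qquad 0\le s\le t.
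\end{equation}

Fellner and Laamri \cite{FL} proved that every solution with finite initial entropy which conserves \eqref{mass} and satisfies \eqref{entropy} as an inequality converges exponentially to equilibrium. Fischer \cite{F1} constructed global renormalised solutions for all data of finite entropy. Existence and large time behaviour are therefore understood in this class. Uniqueness is known as long as a strong solution exists \cite{F2}. The uniqueness of weak solutions, or failing that the selection of a distinguished one, is among the open problems of Pierre's survey \cite{P}.

We give a negative answer for reactions which preserve the number of molecules, i.e. for $\alpha+\beta=\gamma$. Multiplying $u,v,w$ by suitable constants then turns \eqref{sys} into
\begin{equation}\label{norm}
\begin{aligned}
&\pa_t u-d_1\Delta u=\pa_t v-d_2\Delta v=\eps w^\gamma-u^\alpha v^\beta,\\
&\pa_t w-d_3\Delta w=u^\alpha v^\beta-\eps w^\gamma,
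\end{aligned}
\qquad \eps=\frac{k\,\gamma^\gamma}{\ell\,\alpha^\alpha\beta^\beta}.
\end{equation}
These equations, including the value of $\eps$, are invariant under
\begin{equation}\label{scaling}
(u,v,w)(t,x)\ \to\ r^{2\kappa}(u,v,w)(r^2t,rx),\qquad \kappa=\frac1{\gamma-1}.
\end{equation}
Our main result is the following.

\begin{The}\label{main}
Let $\alpha,\beta\ge1$, $\gamma=\alpha+\beta$ and $N(\gamma-1)>2$. Let $d_1\ne d_2$ be any two positive diffusion coefficients. There is $\eps_0>0$ such that, whenever
$$
0<k/\ell\le\eps_0\qquad\text{and}\qquad 0<d_3\le(k/\ell)^{4/3},
$$
there exist $p>1$ and non-negative $u_0,v_0\in L^p(\Omega)$ for which System \eqref{sys} has a continuum of distinct global weak solutions with initial data $(u_0,v_0,0)$. Each of these solutions
\begin{itemize}
\item[i)] belongs to $C([0,\infty);L^p(\Omega)^3)$, with $u^\alpha v^\beta,\,w^\gamma\in L^p((0,T)\times\Omega)$ for all $T$;
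\item[ii)] is classical and strictly positive for $t>0$, and bounded on $[\tau,\infty)\times\Omega$ for all $\tau>0$;
\item[iii)] conserves the masses \eqref{mass} and satisfies the equality \eqref{entropy} for all $0\le s\le t$;
\item[iv)] is the limit, in $C([0,T];L^p(\Omega)^3)$ for all $T$, of global classical solutions of \eqref{sys} with bounded initial data.
\end{itemize}
\end{The}

The theorem covers the quadratic four species system
\begin{equation}\label{four}
\pa_ta_i-d_i\Delta a_i=\nu_i\,(\ell\,a_1a_2-k\,a_3a_4),\qquad \nu=(-1,-1,1,1),
\end{equation}
which is globally well-posed for bounded data in every dimension.

\begin{Cor}
Let $N\ge3$ and $d_1\neq d_2$. If $k/\ell$ is small enough and $0<d_3=d_4\le(k/(4\ell))^{4/3}$, then \eqref{four} with Neumann boundary conditions has a continuum of global weak solutions for one initial datum in $L^p(\Omega)^4$, $p>1$. They have the properties corresponding to i) -- iv).
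\end{Cor}

Indeed, it suffices to take $a=(u,v,w/2,w/2)$, where $(u,v,w)$ solves \eqref{sys} with $(\alpha,\beta,\gamma)=(1,1,2)$ and with $k/4$ in place of $k$.

\begin{Rem}
By i), iii) and \cite{F2}, our solutions are renormalised solutions. By iv), the solution map defined on bounded data has no continuous extension to $L^p$. In particular, uniqueness cannot be restored by any admissibility condition which holds for classical solutions and is stable under strong limits.
\end{Rem}

\begin{Rem}
Neither $N(\gamma-1)>2$ nor $d_1\ne d_2$ can be omitted, see Proposition \ref{uniq}. Our exponent $p$ is close to $1$. We do not know whether uniqueness fails for all $p<N(\gamma-1)/2$, or for $k=\ell$. The theorem concerns unbounded data and does not address the global classical solvability of \eqref{sys} for large bounded data.
\end{Rem}

The idea of the proof is as follows. The initial data are concentrated on a Cantor-like hierarchy of balls, which we call cells. In a cell of radius $r$ the forward reaction takes place at times of order $r^2$. Its product stays in place and decomposes only at times of order $r^2/\eps$. We arrange this to be too late for the reaction in the next larger cell, but early enough for the one after that. The fraction of matter which a cell leaves unreacted is then a decreasing function of the same fraction for its subcells. Two solutions arise if these functions admit two orbits which remain separated through infinitely many scales.

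Since the data are integrable, fresh matter must enter at infinitely many scales, and it dilutes any difference between two orbits. The main point is to find an amplification which beats this dilution. It comes from a property of the irreversible reaction: if $d_1\ne d_2$, adding equal amounts of $u$ and $v$ can make the reaction consume more than was added (Proposition \ref{gain}).

Non-uniqueness through an alternation between even and odd scales was obtained for the Navier--Stokes equations by Coiculescu and Palasek \cite{CP}, and we borrow this idea from them. They use lacunary oscillating data, whereas here positivity and finite mass require the amplification just described.
\medskip

Section \ref{sec:uniq} fixes the notions of solution, reviews earlier work and shows that two hypotheses of Theorem \ref{main} are necessary. Section \ref{sec:irr} treats the irreversible reaction. In Section \ref{sec:est} we construct the initial data and derive a-priori estimates. In Section \ref{sec:proof} we pass from one scale to the next and prove Theorem \ref{main}.

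\section{Uniqueness Theory}\label{sec:uniq}

We write $\|\cdot\|_p$ for the $L^p$ norm in space. As in \cite{FL}, a \emph{weak solution} on $(0,T)$ is a non-negative triple such that $\ell u^\alpha v^\beta-kw^\gamma\in L^1((0,T)\times\Omega)$ and each equation holds in the sense of Duhamel's formula in $L^1(\Omega)$. It is \emph{classical for $t>0$} if it belongs to $C^{1,2}((0,T)\times\overline\Omega)$. It is a \emph{classical solution} if, in addition, it is bounded near $t=0$. Bounded data have a unique classical solution, which persists as long as it stays bounded, see e.g. \cite{P}.

The earlier results closest to ours are the following.
\begin{enumerate}
\item \emph{Bounded data.} System \eqref{sys} has global classical solutions if $d_1$ or $d_2$ is close to $d_3$ \cite{FL}. For \eqref{four} no such restriction is needed, see \cite{CGV,S,FMT} and the recent short proof \cite{BDD} for $N\le3$.
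\item \emph{Unbounded data.} Global weak solutions of quadratic systems were constructed in \cite{DFPV} and, for rougher data, in \cite{PR,LP}. Renormalised solutions exist for reactions of every order \cite{F1}.
\item \emph{Weak-strong uniqueness.} A renormalised solution agrees with a strong solution having the same data \cite{F2}. See \cite{HT} for interface problems.
\item \emph{Non-uniqueness for other equations.} Examples are classical for the semilinear heat equation with a power source \cite{HW}, which has neither a conserved mass nor the entropy \eqref{entropy}. For cross-diffusion systems with advection see \cite{CJSY}.
\end{enumerate}
We know of no earlier non-uniqueness result for \eqref{sys} or \eqref{four}. The next statement follows from standard arguments; for part ii) compare \cite{BC}.

\begin{Pro}\label{uniq}
Let $\gamma=\alpha+\beta$.
\begin{itemize}
\item[i)] If two of $d_1,d_2,d_3$ coincide, weak solutions are unique.
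\item[ii)] If $p\geq1$ and $p>N(\gamma-1)/2$, there is at most one weak solution in $C([0,T];L^p(\Omega)^3)$ which is classical for $t>0$. If $N(\gamma-1)\le2$, this holds for every $p>1$.
\end{itemize}
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{uniq}]
i) Take two solutions of \eqref{norm} with the same data. Let $\delta_1,\delta_2,\delta_3$ be the differences of $u,v,-w$, and let $h$ be the difference of $u^\alpha v^\beta-\eps w^\gamma$. Then $\pa_t\delta_i-d_i\Delta\delta_i=-h$, so two of the $\delta_i$ coincide. Let $\delta_i$ be one of these two and $\delta_j$ the remaining one. Where both are non-negative we have $h\ge0$, and where both are non-positive we have $h\le0$. Kato's inequality gives
$$
\|\delta_i(t)\|_1+\|\delta_j(t)\|_1\le-\int_0^t\!\!\int_\Omega h\,(\operatorname{sgn}\delta_i+\operatorname{sgn}\delta_j)\le0 .
$$

ii) Let $U$ be such a solution, $s>0$, and $H(t)=\sup_{s<\tau\le t}(\tau-s)^{N/(2p)}\|U(\tau)\|_\infty$. Duhamel's formula started at $(s+\tau)/2$ gives
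$H\le C+C(t-s)^{1-N(\gamma-1)/(2p)}H^\gamma$.
Hence $H$ is bounded for a short time, uniformly in $s$. Letting $s\to0$, we see that $\|U\|_\infty^{\gamma-1}$ is integrable in time. Gronwall's lemma for the $L^1$ distance of two solutions concludes.
\end{proof}

\section{The irreversible reaction}\label{sec:irr}

From now on we work under the hypotheses of Theorem \ref{main} and assume, by symmetry, that $d_1<d_2$. We shall use
$$
\kappa=\frac1{\gamma-1}\in(0,1],\qquad \kappa\gamma=\kappa+1,\qquad \vt:=N-2\kappa>0 .
$$
In this section we study, for a rate $\rho\ge0$, the system
\begin{equation}\label{irr}
\pa_tu-d_1\Delta u=\pa_tv-d_2\Delta v=-\rho\,u^\alpha v^\beta\qquad\text{in }(0,\infty)\times\R^N .
\end{equation}

\noindent\textbf{Notations:} $X$ is the cone of non-negative functions in $L^1\cap L^\infty(\R^N)$. For $(f,g)\in X^2$ we denote by $S^\rho_t(f,g)$ the unique bounded solution of \eqref{irr} with these data. Its components lie between $0$ and the corresponding heat flows. The pair $(f,g)$ is \emph{balanced} if $\int f=\int g$, a property which \eqref{irr} preserves. For $\rho=1$ we define the \emph{yield} and, for balanced data, the \emph{surviving mass} by
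$$
Q(f,g)=\int_0^\infty\!\!\int u^\alpha v^\beta\,dx\,dt,\qquad
\Sigma(f,g)=\int f-Q(f,g)=\lim_{t\to\infty}\int u(t).
$$
Finally, $\Gamma_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/(4s)}$, $\Gamma=\Gamma_{d_1+d_2}$ and $\sigma(M)=\Sigma(M\Gamma,M\Gamma)$.

\begin{Lem}\label{basic}
\begin{itemize}
\item[i)] $S_t^\rho$ is a contraction in $L^1\times L^1$. If sources $h_1,h_2$ are added to the equations of one of two non-negative solutions, their distance grows at most by $\int_0^t(\|h_1\|_1+\|h_2\|_1)$.
\item[ii)] $Q$ is non-decreasing in $f$ and in $g$, Lipschitz continuous in $L^1\times L^1$, and positive if $f\ne0$ and $g\ne0$.
\item[iii)] Let $(f,g)$ be balanced and let $m(t)$ be the common mass of the components of $S^\rho_t(f,g)$. Then, with $C$ independent of $\rho,f,g,t$,
\begin{equation}\label{thin}
\Sigma\bigl(S^\rho_{2t}(f,g)\bigr)\ge m(2t)\exp\Bigl(-C\bigl(m(t)\,t^{-\vt/2}\bigr)^{\gamma-1}\Bigr).
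\end{equation}
In particular $\sigma(M)>0$ for $M>0$.
\end{itemize}
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{basic}]
For two solutions we have $(u^\alpha v^\beta-\tilde u^\alpha\tilde v^\beta)(1_{u>\tilde u}-1_{v<\tilde v})\ge0$. By Kato's inequality, $\int(u-\tilde u)_++(\tilde v-v)_+$ is non-increasing. Exchanging the two solutions and adding gives i); sources are handled by the same computation.

The inequality also shows that increasing $f$ decreases $v$, and hence increases $Q=\int g-\lim\int v(t)$. The same holds with $f$ and $g$ exchanged. Lipschitz continuity follows from i) and positivity from the strong maximum principle.

For iii), let $(u,v)(s)=S^1_sS^\rho_{2t}(f,g)$. Comparison with the heat flows started at time $t$ gives $u,v\le Cm(t)(t+s)^{-N/2}$. Therefore
$$
\frac{d}{ds}\int u\ge-\bigl(Cm(t)(t+s)^{-N/2}\bigr)^{\gamma-1}\int u .
$$
Since $N(\gamma-1)/2-1=\vt(\gamma-1)/2>0$, integration yields \eqref{thin}.
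\end{proof}

Perfectly mixed reactants annihilate almost completely:

\begin{Lem}\label{log}
For $M\ge2$ we have $\sigma(M)\le C(\ln M)^{N/2+2}$.
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{log}]
The function $h=\bigl((M\Gamma)^{1-\gamma}+(\gamma-1)t\bigr)^{-\kappa}$ solves $\pa_th=-h^\gamma$ with $h(0)=M\Gamma$. It satisfies
$$
h\le\min\{M\Gamma,t^{-\kappa}\},\qquad|\Delta h|\le C(1+|x|^2)\,h .
$$
The pair $(h,h)$ solves \eqref{irr} with $\rho=1$ and sources $-d_i\Delta h$. By Lemma \ref{basic} i),
$$
\sigma(M)\le\|h(1)\|_1+C\int_0^1\!\!\int(1+|x|^2)\,h\,dx\,dt .
$$
The region $|x|^2\ge C\ln M$ contributes a bounded amount. In its complement we use $h(1)\le1$ and $\int_0^1\min\{CM,t^{-\kappa}\}\,dt\le C\ln M$.
\end{proof}

We can now prove the amplification property. The underlying observation is that switching off the reaction for a while allows the faster reactant to catch up with the slower one, after which Lemma \ref{log} applies.

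\begin{Pro}\label{gain}
There are a balanced pair $(f,g)\in X^2$ and $\mu\in X$ such that $\Sigma(f+\mu,g+\mu)<\Sigma(f,g)$, that is,
\begin{equation}\label{over}
Q(f+\mu,g+\mu)-Q(f,g)>\int\mu .
\end{equation}
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{gain}]
Assume, on the contrary, that adding $(\mu,\mu)$ to a balanced pair never decreases $\Sigma$.
\smallskip

\noindent\textbf{Step 1: monotonicity in the rate.}
Let $U=(f,g)$ be balanced and $F=f^\alpha g^\beta\in X$. For $0\le\rho'<\rho$, Duhamel's formula gives
$$
S_h^{\rho'}U=S_h^\rho U+(\rho-\rho')\,h\,(F,F)+o(h)\quad\text{in }L^1\times L^1\text{ as }h\downarrow0 .
$$
Our assumption and the Lipschitz continuity of $\Sigma$ imply $\Sigma(S_h^{\rho'}U)\ge\Sigma(S_h^\rho U)-o(h)$. Moreover $\Sigma(S^1_hU)=\Sigma(U)$. This determines the sign of the right Dini derivatives of the continuous function $t\mapsto\Sigma(S_t^\rho U)$. It is therefore non-decreasing for $\rho=0$ and non-increasing for $\rho\ge1$.

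Now fix $U=(\Gamma_{d_2},\Gamma_{d_1})$, for which $S_1^0U=(\Gamma,\Gamma)$. For $\rho\ge1$ we obtain
$$
\Sigma\bigl(S_t^\rho(MU)\bigr)\le\Sigma(MU)\le\sigma(M).
$$
Let $m^\rho(t)$ be the mass of the components of $S^\rho_tU$. Since $MS_t^\rho U=S_t^{\rho M^{1-\gamma}}(MU)$, estimate \eqref{thin} gives, for $\rho\ge M^{\gamma-1}$,
\begin{equation}\label{contra}
Mm^\rho(2t)\exp\Bigl(-C\bigl(Mm^\rho(t)\,t^{-\vt/2}\bigr)^{\gamma-1}\Bigr)\le\sigma(M).
\end{equation}

\noindent\textbf{Step 2: a lower bound for fast reactions.}
We claim that there are $c,\nu>0$ with
\begin{equation}\label{poly}
\liminf_{\rho\to\infty}m^\rho(t)\ge c\,t^{-\nu}\qquad\text{for }t\ge1 .
\end{equation}
Write $(u,v)(t)=S_t^\rho U$ and set
$$
\Psi(t)=\int_{d_1}^{d_2}\Gamma_s\,ds+\int_0^t(d_1u-d_2v)\,ds,\qquad
\bar d=\frac{d_1u+d_2v}{u+v}\in[d_1,d_2].
$$
Then $\Delta\Psi=u-v$, and
$$
\pa_t\Psi-\bar d\,\Delta\Psi=-2(d_2-d_1)\frac{uv}{u+v}\ge-2d_2\min\{u,v\}.
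$$
The functions $u,v$ are bounded uniformly in $\rho$, and $\rho\iint\min\{u,v\}^\gamma\le1$. Hence the right-hand side tends to zero in $L^{N+1}$ on bounded sets as $\rho\to\infty$. A direct computation shows that
$$
\underline\Psi=c\,(1+t)^{-Nd_2/(2d_1)}\exp\Bigl(-\frac{|x|^2}{4d_1(1+t)}\Bigr)
$$
satisfies $\pa_t\underline\Psi-\bar d\Delta\underline\Psi\le0$. Also $\underline\Psi(0)\le\Psi(0)$ for small $c$.

We use the parabolic Aleksandrov--Bakelman--Pucci inequality of Krylov and Tso \cite{T}: if $y$ is smooth and $\pa_ty-\bar d\Delta y\le h$ in $Z=(0,t)\times B_R$, with $d_1\le\bar d\le d_2$, then $\sup_Zy$ is at most the supremum of $y_+$ on the parabolic boundary plus $C(N,d_1,d_2,Z)\|h\|_{L^{N+1}(Z)}$. We apply it to $y=\underline\Psi-\Psi$. On bounded time intervals $|\Psi|$ has a Gaussian bound independent of $\rho$. Letting first $\rho\to\infty$ and then $R\to\infty$, we get $\liminf_\rho\Psi\ge\underline\Psi$ pointwise. Finally,
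$$
2N\!\int\Psi(t)=\int|x|^2(u-v)\le\Bigl(m^\rho(t)\int|x|^4u\Bigr)^{1/2}\le C(1+t)\,m^\rho(t)^{1/2},
$$
and \eqref{poly} follows from Fatou's lemma.
\smallskip

\noindent\textbf{Step 3: contradiction.}
Along a sequence $\rho\to\infty$ we have $m^\rho(2^j)\to m_j\in[c2^{-j\nu},1]$ for all $j\ge0$. There are infinitely many $j$ with $m_{j+1}\ge2^{-\nu-1}m_j$. For such $j$, take $t=2^j$ and $M=2^{j\vt/2}/m_j$ in \eqref{contra} and let $\rho\to\infty$. Since $\ln M\le Cj$, Lemma \ref{log} gives $2^{j\vt/2}\le Cj^{N/2+2}$, which is false for large $j$.
\end{proof}

A \emph{stage} is a triple $(f,g,\mu)\in X^3$ with $s:=\int f=\int g\ge0$ and $m:=\int\mu>0$. Its \emph{transfer map} is
\begin{equation}\label{transfer}
\Phi(\xi)=1-\frac{Q(f+\xi\mu,\,g+\xi\mu)}{m+s},\qquad\xi\in[0,1].
\end{equation}
Later, $f$ and $g$ will be the fresh matter in a cell, $\mu$ the distribution of its subcells, and $\xi$ the fraction of their matter which is available as reactants. By Lemma \ref{basic} and since $Q(f+\xi\mu,g+\xi\mu)\le s+\xi m$, the map $\Phi:[0,1]\to[0,1]$ is continuous and non-increasing, and it sends $(0,1)$ into $(0,1)$.

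\begin{Pro}\label{circuit}
There are periodic sequences of stages $(f_n,g_n,\mu_n)_{n\ge0}$, supported in $B(0,\frac12)$, and of numbers $a_n,b_n\in(0,1)$, such that $s_n>0$ for some $n$, $a_0<b_0$, and
\begin{equation}\label{bistable}
\Phi_n(a_{n+1})>b_n,\qquad\Phi_n(b_{n+1})<a_n\qquad\text{for all }n\geq0.
\end{equation}
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{circuit}]
We first work with the non-decreasing maps $\Theta=1-\Phi$.
\smallskip

\noindent\textbf{Step 1: expansion.}
Take $(f,g,\mu)$ from Proposition \ref{gain}. Then $s>0$, because $Q(\mu,\mu)\le\int\mu$. For the stage $(f,g,\mu/x_2)$ with $x_2\in(0,1)$ small, \eqref{over} gives
$$
\Theta(x_2)-\Theta(0)=x_2\,\frac{Q(f+\mu,g+\mu)-Q(f,g)}{\int\mu+x_2s}>x_2,\qquad\Theta(0)>0 .
$$
Hence, for small $x_1\in(0,x_2)$, the values $y_i=\Theta(x_i)$ satisfy $y_2-x_2>y_1-x_1>0$.
\smallskip

\noindent\textbf{Step 2: translation.}
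We move the interval $[y_1,y_2]$ back over $[x_1,x_2]$ with almost no loss of length. Choose $\delta>0$ and $a_*\in(0,x_1)$ such that
$$
b(a):=y_2-(1+\delta)(y_1-a)>x_2\qquad\text{for }a\ge a_* .
$$
For $a\in[x_1,y_1]$ we have $a<b(a)\le1$. The stage $(0,0,M\Gamma)$ has the map
$$
\Theta^M(\xi)=\xi-\sigma(M\xi)/M .
$$
Given $a\in[x_1,y_1]$, there are arbitrarily large $M$ with $\sigma(Mb(a))<(1+\delta)\sigma(Ma)$. Otherwise the positive function $\sigma$ would grow like a power along a geometric sequence, contrary to Lemma \ref{log}. For such an $M$, large enough,
\begin{equation}\label{step}
a_*<\Theta^M(a)<a,\qquad\Theta^M(b(a))>b(\Theta^M(a)).
\end{equation}
These conditions are open in $a$. By compactness there is $c>0$ such that each $a\in[x_1,y_1]$ admits an $M$ satisfying \eqref{step} and $\Theta^M(a)\le a-c$.

Start from $a=y_1$, for which $b(a)=y_2$, and apply such maps repeatedly. After finitely many steps $y_1$ has been moved to some $a\in(a_*,x_1)$. By monotonicity, the image of $y_2$ is at least $b(a)>x_2$. Together with Step 1, we have a finite composition $\Lambda$ of maps $\Theta$ with
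\begin{equation}\label{Lambda}
\Lambda(x_1)<x_1<x_2<\Lambda(x_2).
\end{equation}

\noindent\textbf{Step 3: conclusion.}
By Lemma \ref{log}, the transfer map of $(0,0,M\Gamma)$ converges uniformly to $\xi\mapsto1-\xi$ as $M\to\infty$. Every $\Theta$ is thus a uniform limit of compositions of two transfer maps. Consequently \eqref{Lambda} holds for some $\Lambda=\Phi_0\circ\dots\circ\Phi_{n_*-1}$ with $n_*$ even.

By the $L^1$ continuity of $Q$, we may truncate all stages to compact support, keeping them balanced. The scaling \eqref{scaling} multiplies $Q$, $m$ and $s$ by the same factor, so we may assume that the supports lie in $B(0,\frac12)$. Put $a_0=a_{n_*}=x_1$ and $b_0=b_{n_*}=x_2$. For $n=n_*-1,\dots,1$ define $a_n=\Phi_n(b_{n+1})+\eta$ and $b_n=\Phi_n(a_{n+1})-\eta$. For small $\eta>0$ these numbers lie in $(0,1)$, and \eqref{Lambda} gives \eqref{bistable} for $n=0$. We extend everything periodically.
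\end{proof}

\section{Initial data and a-priori estimates}\label{sec:est}

We fix the stages of Proposition \ref{circuit}, with masses $m_n,s_n$, and a point $x_0\in\Omega$. We consider System \eqref{norm} with $\eps$ small and set
$$
K=\lceil\eps^{-\vt/3}\rceil,\qquad\lambda=K^{1/\vt},\qquad\text{so that}\qquad\eps\asymp\lambda^{-3},\quad d_3\le C\lambda^{-4}.
$$
Given $0<r_0\le1/\lambda$, we define radii and times by
\begin{equation}\label{radii}
K\,(m_{n+1}+s_{n+1})\,r_{n+1}^\vt=m_nr_n^\vt,\qquad t_n=r_n^2,\qquad r_{-1}=t_{-1}=\infty .
\end{equation}
Thus $r_n/r_{n+1}\asymp\lambda$ for $n\ge0$. Constants $c,C$ are independent of $\eps$, $d_3$, $r_0$, of the level $n$ and of the parameter $J$ below.

For each stage choose a set $Y_n\subset B(0,\frac34)$ of $K$ points, at mutual distances at least $cK^{-1/N}$, such that
\begin{equation}\label{points}
\frac{m_n}{K}\sum_{y\in Y_n}\delta_y\rightharpoonup\mu_n\qquad\text{as }K\to\infty .
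\end{equation}
To do so, divide $\R^N$ into cubes $I$ of side $K^{-1/(2N)}$. Round the numbers $Km_n^{-1}\int_I\mu_n\le CK^{1/2}$ up or down so that they sum to $K$, and place that many points on a regular grid in each cube.

The only \emph{cell} of level $0$ is $\cc_0=B(x_0,r_0)$. The \emph{children} of a cell $\cc=B(x_\cc,r_n)$ of level $n$ are the balls $B(x_\cc+r_ny,r_{n+1})\subset\cc$ with $y\in Y_n$; these are the cells of level $n+1$. Centres of distinct cells of level $n$ are at distance at least $c\lambda^{2\kappa/N}r_n$. For a function $h$ on $\R^N$ we write
$$
[h]_n(x)=\sum_{\cc\text{ of level }n}r_n^{-2\kappa}\,h\Bigl(\frac{x-x_\cc}{r_n}\Bigr).
$$
For integers $J\ge0$ we define the bounded initial data
\begin{equation}\label{data}
u_0^J=\sum_{n=0}^J[f_n]_n+[\mu_J]_J,\qquad v_0^J=\sum_{n=0}^J[g_n]_n+[\mu_J]_J,\qquad w_0^J=0,
\end{equation}
and we extend this family to real $J\ge0$ by linear interpolation.

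By \eqref{radii}, the terms of $u_0^J$ (or of $v_0^J$) which belong to a cell of level $n$ and to its descendants have total integral
$$
\mathfrak m_n:=(m_n+s_n)\,r_n^\vt
$$
if $n\le J$, and at most $\mathfrak m_n$ in any case. Since the stages are periodic and some $s_n$ is positive, there is $q\in(0,1)$ with
\begin{equation}\label{geom}
K^n\mathfrak m_n=\mathfrak m_0\prod_{j<n}\frac{m_j}{m_j+s_j}\le Cq^n .
\end{equation}
Hence the $p$-th powers of the $L^p$ norms of $[f_n]_n$, $[g_n]_n$ and $[\mu_n]_n$ are at most $Cq^nr_n^{-2\kappa(p-1)}$. For $p>1$ close to $1$, depending on $\lambda$, it follows that as $J\to\infty$
\begin{equation}\label{limitdata}
u_0^J\to u_0:=\sum_{n\ge0}[f_n]_n,\qquad v_0^J\to v_0:=\sum_{n\ge0}[g_n]_n\qquad\text{in }L^p(\Omega).
\end{equation}
These are the data of Theorem \ref{main}.
\medskip

\noindent\textbf{Notations:} Until the proof of Theorem \ref{main}, $(u,v,w)$ is the classical solution of \eqref{norm} with data \eqref{data}, and
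$$
z=u+v+2w,\qquad z_0=z(0),\qquad F=u^\alpha v^\beta,\qquad\|h\|_{(r)}=\sup_x\int_{B(x,r)\cap\Omega}|h| .
$$
The weight
$$
\omega(t)=(t_{n+1}/t)^{\vt/2}+(t/t_n)^\kappa\le2\qquad\text{for }t_{n+1}<t\le t_n,\quad n\ge-1,
$$
is small when $t$ is far from all the times $t_n$. We have
\begin{equation}\label{morrey}
\|z_0\|_{(r)}\le C\,\omega(r^2)\,r^\vt .
\end{equation}
Indeed, let $r_{n+1}<r\le r_n$. The terms of level at most $n$ are bounded by $Cr_n^{-2\kappa}$. A ball of radius $r$ meets at most $C(1+K(r/r_n)^N)$ cells of level $n+1$. This gives the bound $C(r_{n+1}^\vt+r^Nr_n^{-2\kappa})$, which is \eqref{morrey}.

Let $P_t$ be the Neumann heat semigroup of $\Omega$. Its kernel has mass one and is bounded by $C\max\{1,t^{-N/2}\}e^{-c|x-y|^2/t}$, see \cite[Theorem 3.2.9]{D}. For $r\le1$ we therefore have
\begin{equation}\label{heat}
\|P_th\|_{(r)}\le C\|h\|_{(r)}\quad(t>0),\qquad
\|P_th\|_\infty\le Ct^{-N/2}\|h\|_{(r)}\quad(t\le Cr^2).
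\end{equation}
We also use the resolvent $G_\tau=(1-\tau\Delta)^{-1}=\int_0^\infty e^{-s}P_{\tau s}\,ds$.

The first lemma starts from the equation for $z$ on which the duality method \cite{P,FL} is based.

\begin{Lem}\label{local}
As long as the solution exists, $G_\tau z(t)\le e^{d_2}G_\tau z_0$ for $t\le\tau$, and
\begin{equation}\label{locmass}
\|z(t)\|_{(r)}\le C\|z_0\|_{(r)}\qquad\text{for }t\le r^2\le1 .
\end{equation}
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{local}]
We have $\pa_tz=\Delta Z$ with $0\le Z=d_1u+d_2v+2d_3w\le d_2z$. Thus $\pa_tG_\tau z=\tau^{-1}(G_\tau Z-Z)\le d_2\tau^{-1}G_\tau z$, which gives the first claim.

For $h\ge0$ and $s\le r^2$ the kernel bound gives $\int_{B(x,Cr)\cap\Omega}P_sh\ge\frac12\int_{B(x,r)\cap\Omega}h$. With \eqref{heat}, this shows $\|G_{r^2}h\|_{(r)}\asymp\|h\|_{(r)}$, and \eqref{locmass} follows.
\end{proof}

\begin{Lem}\label{sup}
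There is a constant $A$ such that, for small $\eps$, the solution exists on $[0,1]$ and
\begin{equation}\label{supbound}
u,\,v\le A\,t^{-\kappa},\qquad\eps\,w^{\gamma-1}\le2/t\qquad\text{for }0<t\le1 .
\end{equation}
Moreover,
\begin{equation}\label{quiet}
\|F(t)\|_{(r)}\le\frac Ct\,\omega(t)^{\frac2{N+2}}\,\|z_0\|_{(r)}\qquad\text{for }0<t\le r^2\le1 .
\end{equation}
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{sup}]
\textbf{Step 1.} In this step $C$ is independent of $A$. Suppose that $u,v\le At^{-\kappa}$ on $(0,t_*]$ with $t_*\le1$; this is true for small $t_*$. Then $F\le A^\gamma t^{-\kappa-1}$. If $(2/\eps)^\kappa\ge A^\gamma$, the function $(2/(\eps t))^\kappa$ is a supersolution of the equation for $w$. This gives the second bound in \eqref{supbound} on $(0,t_*]$.

Let $t/2\le s\le t\le t_*$. Then $w(s)\le w_1(s)+CA^\gamma t^{-\kappa}$, where $w_1(s)=P_{d_3(s-t/2)}w(t/2)$ satisfies $\eps w_1^{\gamma-1}\le4/t$. Hence
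$$
\eps w(s)^\gamma\le\frac Ct\,w_1(s)+C\eps A^{\gamma^2}t^{-\kappa-1}.
$$
We insert this into Duhamel's formula on $[t/2,t]$ and substitute $\tau=d_1(t-s)+d_3(s-t/2)$. Since $d_3\le d_1/2$,
$$
u(t)\le P_{d_1t/2}\,z(t/2)+\frac Ct\int_0^{d_2t}P_\tau w(t/2)\,d\tau+C\eps A^{\gamma^2}t^{-\kappa}.
$$
The first term is at most $Ct^{-\kappa}$ by \eqref{morrey} -- \eqref{locmass}. In the second term, the range $\tau\le\eps t$ contributes at most $C\eps\|w(t/2)\|_\infty\le C\eps^{1-\kappa}t^{-\kappa}\le Ct^{-\kappa}$. By Lemma \ref{local}, the remaining range contributes at most $CP_{\eps t}G_tz(t/2)\le CP_{\eps t}G_tz_0$.

Now $\|P_\tau z_0\|_\infty$ is non-increasing in $\tau$, and it is at most $C\omega(\tau)\tau^{-\kappa}$ for $\tau\le1$. Since $\kappa\le1$,
$$
P_{\eps t}G_tz_0\le Ct^{-\kappa}\Bigl(1+\int_{\eps t}^t\omega(\tau)\frac{d\tau}\tau\Bigr)\le Ct^{-\kappa}.
$$
Here we used that $[\eps t,t]$ meets at most three of the intervals $(t_{n+1},t_n]$, and that the integral over each of them is bounded.

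The same argument applies to $v$. Thus $u,v\le(C_1+C_1\eps A^{\gamma^2})\,t^{-\kappa}$ on $(0,t_*]$, with $C_1$ independent of $A$. We take $A=3C_1$ and $\eps\le A^{-\gamma^2}$. A continuity argument then gives \eqref{supbound}.
\smallskip

\noindent\textbf{Step 2.} Let $0<\theta\le\frac12$. By \eqref{supbound}, $v(t)\le v'+v''$, where
$$
v'=P_{d_2\theta t}\,v((1-\theta)t),\qquad v''=\int_{(1-\theta)t}^t\frac2s\,P_{d_2(t-s)}w(s)\,ds .
$$
From \eqref{morrey} -- \eqref{locmass} we get $\|v'\|_\infty\le C\theta^{-N/2}\omega(t)t^{-\kappa}$ and $\|v''\|_{(r)}\le C\theta\|z_0\|_{(r)}$. Since $\alpha,\beta\ge1$, we also have $F\le Ct^{\kappa-1}uv\le Ct^{\kappa-1}(u\|v'\|_\infty+t^{-\kappa}v'')$. Hence
$$
\|F(t)\|_{(r)}\le\frac Ct\bigl(\theta^{-N/2}\omega(t)+\theta\bigr)\|z_0\|_{(r)} .
$$
The choice $\theta=\frac14\omega(t)^{2/(N+2)}$ gives \eqref{quiet}.
\end{proof}

The next lemma says that the fresh matter of the large cells does not react before its time.

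\begin{Lem}\label{tag}
For each $j\ge1$ there are functions $y_j$ and $Z_j$ with $w\le y_j\le z$ and $0\le Z_j\le d_1z$, where $Z_j$ satisfies the Neumann condition, such that for $0<t\le1$
\begin{equation}\label{tagged}
\pa_ty_j\le\Delta Z_j+\frac Ct\Bigl(\frac t{t_{j-1}}\Bigr)^{\kappa}z,\qquad
F\le\frac Ct\Bigl(y_j+\Bigl(\frac t{t_{j-1}}\Bigr)^{\kappa}z\Bigr).
\end{equation}
The initial value $y_j(0)$ is the sum of the terms of $u_0^J$ of level at least $j$. Consequently there are $C',\nu>0$, which may depend on $\eps$ and $r_0$ but not on $J$, such that
\begin{equation}\label{L1}
\|F(t)\|_1+\|\eps w(t)^\gamma\|_1\le C'\,t^{\nu-1}\qquad\text{for }0<t\le1 .
\end{equation}
\end{Lem}

\begin{proof}[\bf Proof of Lemma \ref{tag}]
Put $V=u^{\alpha-1}v^\beta$. By \eqref{supbound}, $V\le C/t$ and $V\le Ct^{\kappa-1}z$. Let $\underline u$ solve the Neumann problem for $\pa_t\underline u-d_1\Delta\underline u=-V\underline u$ whose initial value is the sum of the terms of $u_0^J$ of level less than $j$. By comparison, $0\le\underline u\le\min\{u,Ct_{j-1}^{-\kappa}\}$. Set
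$$
y_j=u-\underline u+w,\qquad Z_j=d_1(u-\underline u)+d_3w .
$$
Then $\pa_ty_j=\Delta Z_j+V\underline u$ and $F\le Vy_j+V\underline u$, which gives \eqref{tagged}.

Integration and \eqref{geom} yield $\|y_j(t)\|_1\le Cq^j+C(t/t_{j-1})^\kappa$. Since $\eps w^\gamma\le2y_j/t$, the left-hand side of \eqref{L1} is at most $Ct^{-1}(q^j+(t/t_{j-1})^\kappa)$. For small $t$ we choose $j$ with $t_j<\sqrt t\le t_{j-1}$. Then $j\ge c'|\ln t|$ for some $c'>0$ independent of $J$, and \eqref{L1} follows.
\end{proof}

\section{Transfer between scales and non-uniqueness}\label{sec:proof}

Let $L=\ln\lambda$. The \emph{unreacted fraction} of a cell $\cc$ of level $n$ is
\begin{equation}\label{xi}
\xi(\cc)=1-\frac1{\mathfrak m_n}\int_{t_n/L}^{Lt_n}\int_{B(x_\cc,Lr_n)}F\,dx\,dt .
\end{equation}
We call $\cc$ \emph{low} if $\xi(\cc)\le a_n$ and \emph{high} if $\xi(\cc)\ge b_n$.

\begin{Pro}\label{level}
If $\eps$ is small enough, the following holds for all admissible $d_3$ and $r_0$ and all integers $J\ge0$.
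\begin{itemize}
\item[i)] Every cell of level $J$ is low.
\item[ii)] A cell of level $n<J$ is low if all its children are high, and it is high if all its children are low.
\end{itemize}
\end{Pro}

\begin{proof}[\bf Proof of Proposition \ref{level}]
Otherwise there is a sequence $\eps\to0$, with corresponding $d_3$, $r_0$, $J$ and cells $\cc$ of level $n\le J$, along which one and the same assertion fails. By periodicity we may assume that the stage $(f_n,g_n,\mu_n)=(f,g,\mu)$, its masses $m,s$, and the numbers $a_n,b_n,a_{n+1},b_{n+1}$ are fixed. The symbol $o(1)$ refers to this sequence, along which $\lambda\to\infty$.

We translate and rescale by \eqref{scaling} so that $\cc=B(0,1)$. In the new units the domain contains $B(0,c\lambda)$, and
$$
t_{n+2}\asymp\lambda^{-4},\qquad t_{n+1}\asymp\lambda^{-2},\qquad t_n=1,\qquad t_{n-1}\ge c\lambda^2 .
$$
The estimates \eqref{morrey} -- \eqref{tagged} are scale invariant and now hold up to radius $\lambda$ and time $\lambda^2$. The ball $B(0,2L)$ meets no other cell of level $n$, and the terms of the data of level less than $n$ are $O(\lambda^{-2\kappa})$. Each child of $\cc$ has $\mathfrak m_{n+1}=m/K$, so \eqref{points} gives
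\begin{equation}\label{weakdata}
u(0)\rightharpoonup f+\mu,\qquad v(0)\rightharpoonup g+\mu .
\end{equation}
By \eqref{morrey}, \eqref{locmass} and \eqref{quiet},
\begin{equation}\label{window}
\sup_{t\le L}\|z(t)\|_{(L)}\le C,\qquad
\int_{t'}^{t''}\|F\|_{(L)}\,dt\le C\Bigl(\frac{t_{j+1}}{t'}\Bigr)^{c}+C\Bigl(\frac{t''}{t_j}\Bigr)^{c}
\end{equation}
whenever $t_{j+1}\le t'\le t''\le\min\{t_j,L\}$. In particular $\int_{t_{n+2}}^L\|F\|_{(L)}\,dt\le C$.

Below, $\chi\in C_c^\infty(\R^N)$ is any fixed non-negative function, on which constants may depend. We use the three times
$$
\tau_2=Lt_{n+2}\ <\ \tau_1=t_{n+1}/L\ <\ \tau_0=\lambda^{-1/2}.
$$

\noindent\textbf{Step 1: earlier reactions take place near the small cells.}
For $j\in\{n+1,n+2\}$, let $O_j$ be the union of the disjoint balls $B(x_{\cc'},Lr_j)$ over the cells $\cc'$ of level $j$. Choose $0\le\zeta_j\le1$ which vanishes on these cells, equals $1$ outside $O_j$, and satisfies $|\nabla^i\zeta_j|\le C(Lr_j)^{-i}$ for $i=1,2$. Then $y_j(0)\zeta_j=0$. Testing the first inequality in \eqref{tagged} with $\zeta_j\chi$ gives
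$$
\int y_j(t)\,\zeta_j\chi\le\frac{Ct}{L^2t_j}+C\Bigl(\frac t{t_{j-1}}\Bigr)^\kappa\le\frac CL\qquad\text{for }t\le Lt_j .
$$
With the second inequality in \eqref{tagged}, we conclude that
\begin{equation}\label{near}
\int w(\tau_2)\,\zeta_{n+2}\,\chi=o(1),\qquad
\int_{\tau_1}^{Lt_{n+1}}\!\!\int F\,\zeta_{n+1}\,\chi\le\frac{C\ln L}{L}=o(1).
\end{equation}
If $n=J$, then $y_{n+1}(0)=0$, and the second estimate holds with $\zeta_{n+1}$ replaced by $1$.
\smallskip

\noindent\textbf{Step 2: old product has decomposed and recent product has not.}
For $\tau_1\le t\le L$ let $W(t)=\int_{\tau_1}^tP_{d_3(t-\tau)}F(\tau)\,d\tau$. Then $\|W(t)\|_{(L)}\le C$ and, by \eqref{supbound}, $W\le C\tau_1^{-\kappa}$. We claim that
\begin{equation}\label{wW}
\sup_{\tau_0\le t\le L}\int|w(t)-W(t)|\,\chi=o(1).
\end{equation}

For the lower bound on $w$, set $\eta=\eps\sup W^{\gamma-1}\le C\eps/\tau_1\le CL/\lambda$. Then $e^{-\eta(t-\tau_1)}W$ is a subsolution of the equation for $w$. Hence $w\ge(1-o(1))W$ on $[\tau_1,L]$.

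For the upper bound, we have $w\le W+\bar w$ on $[\tau_1,L]$, where $\bar w$ solves the Neumann problem
$$
\pa_t\bar w-d_3\Delta\bar w=F\,1_{t<\tau_1},\qquad\bar w(\tau_2)=w(\tau_2).
$$
By \eqref{heat} and \eqref{window}, $\|\bar w(t)\|_{(L)}\le C$. Testing with $\zeta_{n+2}\chi$, and using \eqref{window}, \eqref{near} and $d_3\le Ct_{n+2}$, we find for $t\le L$
$$
\int\bar w(t)\,\zeta_{n+2}\,\chi\le o(1)+CL^{-c}+\frac{Cd_3L}{L^2t_{n+2}}=o(1).
$$
It remains to consider $O_{n+2}\cap\operatorname{supp}\chi$. This set has measure at most $CK^2(L\lambda^{-2})^N=CL^N\lambda^{-4\kappa}$. For $t\ge\tau_0$, \eqref{supbound} gives $w\le C\lambda^{7\kappa/2}$, so the integral of $w$ over this set is $o(1)$. This proves \eqref{wW}.

Since $(\pa_t-d_3\Delta)(W-w)=\eps w^\gamma$, it follows from \eqref{wW} that
\begin{equation}\label{noback}
\int_{\tau_0}^L\!\!\int\eps w^\gamma\chi=o(1).
\end{equation}

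\noindent\textbf{Step 3: the state at time $\tau_0$.}
By \eqref{wW} and $d_3\to0$, we have $\int w(\tau_0)\chi=\int_{\tau_1}^{\tau_0}\!\int F\chi+o(1)$. The times in $[Lt_{n+1},\tau_0]$ contribute $o(1)$ by \eqref{window}. For the remaining times, the complement of $O_{n+1}$ contributes $o(1)$ by \eqref{near}. As $Lr_{n+1}\to0$, definition \eqref{xi} gives
$$
\int w(\tau_0)\,\chi=\frac mK\sum_{\cc'\text{ child of }\cc}\bigl(1-\xi(\cc')\bigr)\chi(x_{\cc'})+o(1).
$$
Along a subsequence, $w(\tau_0)$ converges vaguely to a measure $\varpi\ge0$. By \eqref{points} and the last sentence of Step 1,
\begin{equation}\label{cases}
\begin{aligned}
&\varpi=0&&\text{if }n=J,\\
&\varpi\le(1-b_{n+1})\,\mu&&\text{if all children are high},\\
&\varpi\ge(1-a_{n+1})\,\mu&&\text{if all children are low}.
\end{aligned}
\end{equation}
The integrals $\int(u+w)\chi$ and $\int(v+w)\chi$ change by $O(\tau_0)$ on $[0,\tau_0]$. Therefore \eqref{weakdata} yields
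$$
u(\tau_0)\rightharpoonup\hat f:=f+\mu-\varpi,\qquad v(\tau_0)\rightharpoonup\hat g:=g+\mu-\varpi .
$$
These limits are non-negative and lie below $f+\mu$ and $g+\mu$. Hence $\hat f,\hat g\in X$.
\smallskip

\noindent\textbf{Step 4: passage to the limit.}
On compact subsets of $(0,\infty)\times\R^N$, the functions $u,v$ are bounded, and by \eqref{noback} the right-hand sides of their equations are bounded in $L^1$. By the local compactness of the heat operator in $L^1$, a subsequence converges almost everywhere to some $(\hat u,\hat v)$. By \eqref{noback}, this limit solves \eqref{irr} with $\rho=1$. It is bounded by $At^{-\kappa}$ and has bounded mass.

For fixed $t\le1$, \eqref{window} and \eqref{noback} give $|\int(u(t)-u(\tau_0))\chi|\le Ct+Ct^c+o(1)$, and likewise for $v$. Thus $(\hat u,\hat v)(t)\rightharpoonup(\hat f,\hat g)$ as $t\downarrow0$. Letting $\tau\downarrow0$ in $\hat u(t)\le\Gamma_{d_1(t-\tau)}*\hat u(\tau)$ shows that $\hat u$ is bounded, and the same holds for $\hat v$. Hence $(\hat u,\hat v)(t)=S^1_t(\hat f,\hat g)$.

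No reaction is lost in this limit. By \eqref{window}, the times outside $[1/T,T]$ contribute at most $CT^{-c}+o(1)$ to the integral in \eqref{xi}. Next, test $\pa_tz=\Delta Z$ with a cut-off which equals $1$ for $2R\le|x|\le L$ and vanishes for $|x|\le R$ and $|x|\ge2L$. For fixed $R\geq1$ and $t\le T$ this gives
$$
\int_{2R\le|x|\le L}z(t)\le CT/R^2+o(1).
$$
Since $F\le Cz/t$, we may let $\lambda\to\infty$, then $R\to\infty$, then $T\to\infty$. We obtain
$$
\xi(\cc)\ \to\ \xi_\infty:=1-\frac{Q(f+\mu-\varpi,\ g+\mu-\varpi)}{m+s}.
$$

Finally we use the monotonicity of $Q$ and \eqref{bistable}. In the first two cases of \eqref{cases} we get $\xi_\infty\le\Phi_n(b_{n+1})<a_n$. In the third we get $\xi_\infty\ge\Phi_n(a_{n+1})>b_n$. In each case this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $\eps$ so small that Lemmas \ref{sup} and \ref{tag} and Proposition \ref{level} apply, and fix $d_3$. Constants may now depend on $\eps$ and $d_3$. Let $U^J$ be the solution with data \eqref{data}, for real $J\ge0$.
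\smallskip

\noindent\textbf{Step 1: global existence.}
By \eqref{supbound}, $\|U^J(1)\|_\infty\le B$ with $B$ independent of $r_0$ and $J$. A solution which is bounded by $B$ at time $t$ stays bounded by $2B$ on $[t,t+\tau]$ for small $\tau=\tau(B)$. The total mass is at most $Cr_0^\vt$, so Duhamel's formula gives
$$
\|U^J(t+\tau)\|_\infty\le C\tau^{-N/2}r_0^\vt+C\tau B^\gamma .
$$
We choose first $\tau$ and then $r_0$ so small that the right-hand side is at most $B$. By induction, every $U^J$ is global and bounded by $2B$ for $t\ge1$.
\smallskip

\noindent\textbf{Step 2: compactness.}
Interpolating \eqref{L1} with \eqref{supbound}, we get for $t\le1$, uniformly in $J$,
$$
\|F(t)\|_p^p+\|w(t)^\gamma\|_p^p\le C'\,t^{\nu-1-(p-1)(\kappa+1)}.
$$
Fix $p>1$ so close to $1$ that this is integrable and \eqref{limitdata} holds. By Duhamel's formula, the $U^J$ are then equicontinuous at $t=0$ with values in $L^p$. For positive times they are locally compact in $C^{1,2}$ by parabolic regularity. Hence every sequence $J\to\infty$ has a subsequence along which $U^J$ converges in $C([0,T];L^p)$ for all $T$, and locally uniformly for $t>0$.

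The limit is a weak solution with data $(u_0,v_0,0)$ and has properties i) and iv). It is classical for $t>0$ and, by the strong maximum principle, strictly positive, which gives ii). Hence the masses are conserved and \eqref{entropy} holds for $s>0$. Since the masses and $E$ are continuous on the non-negative functions in $L^p$, we may let $s\downarrow0$. This gives iii).
\smallskip

\noindent\textbf{Step 3: a continuum of limits.}
By Proposition \ref{level} and downward induction on the level, $\xi(\cc_0)\le a_0$ for even $J$ and $\xi(\cc_0)\ge b_0$ for odd $J$. The data depend continuously on the real parameter $J$ in $L^\infty$, and therefore so does $\xi(\cc_0)$.

Let $\xi_*\in[a_0,b_0]$. For each integer $i\geq0$ there is $J_i\in[i,i+1]$ such that $U^{J_i}$ has $\xi(\cc_0)=\xi_*$. The integral defining $\xi(\cc_0)$ involves only a fixed compact interval of positive times. A limit of $U^{J_i}$ as in Step 2 therefore also has $\xi(\cc_0)=\xi_*$. Different values of $\xi_*$ give different solutions with the same initial data, and $a_0<b_0$. This completes the proof.
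\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} H. Bouton, L. Desvillettes, H. Dietert, Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry, arXiv:2605.23709.

\bibitem{BC} H. Brezis, T. Cazenave, A nonlinear heat equation with singular initial data, J. Anal. Math. 68 (1996), 277--304.

\bibitem{CGV} M. C. Caputo, T. Goudon, A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, Anal. PDE 12 (2019), 1773--1804.

\bibitem{CJSY} J. A. Carrillo, A. J\"ungel, J. Skrzeczkowski, Y. Yao, Non-uniqueness of weak solutions to cross-diffusion systems with advection, arXiv:2606.25783.

\bibitem{CP} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.

\bibitem{D} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.

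\bibitem{DFPV} L. Desvillettes, K. Fellner, M. Pierre, J. Vovelle, Global existence for quadratic systems of reaction-diffusion, Adv. Nonlinear Stud. 7 (2007), 491--511.

\bibitem{FL} K. Fellner, E.-H. Laamri, Exponential decay towards equilibrium and global classical solutions for nonlinear reaction-diffusion systems, J. Evol. Equ. 16 (2016), 681--704.

\bibitem{FMT} K. Fellner, J. Morgan, B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 281--307.

\bibitem{F1} J. Fischer, Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems, Arch. Ration. Mech. Anal. 218 (2015), 553--587.

\bibitem{F2} J. Fischer, Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations, Nonlinear Anal. 159 (2017), 181--207.

\bibitem{HW} A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. 31 (1982), 167--189.

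\bibitem{HT} K. Hopf, B. Q. Tang, Renormalised solutions to reaction-diffusion systems with interface conditions: global existence and weak-strong uniqueness, arXiv:2602.22166.

\bibitem{LP} E.-H. Laamri, B. Perthame, Reaction-diffusion systems with initial data of low regularity, arXiv:1908.09693.

\bibitem{P} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, Milan J. Math. 78 (2010), 417--455.

\bibitem{PR} M. Pierre, G. Rolland, Global existence for a class of quadratic reaction-diffusion systems with nonlinear diffusions and $L^1$ initial data, Nonlinear Anal. 138 (2016), 369--387.

\bibitem{S} P. Souplet, Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth, J. Evol. Equ. 18 (2018), 1713--1720.

\bibitem{T} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, Comm. Partial Differential Equations 10 (1985), 543--553.

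\end{thebibliography}

\end{document}
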